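\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\Wy}{\mathcal{W}}
\newcommand{\Lie}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title[Pointwise pinched Randers metrics]{Sphere theorems for pointwise pinched Randers metrics of arbitrary reversibility}
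\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study closed Randers manifolds whose flag curvature is positive and pinched at each point, with no restriction on the reversibility. In dimension four we prove the differentiable sphere theorem with the optimal constant, together with its equality case: a pointwise $1/4$-pinched Randers four-manifold is diffeomorphic to $S^4$ or $\RP^4$, unless it is $\CP^2$ and its Zermelo data consist of a Fubini--Study metric and a Killing field. In every dimension $n\geq3$ we show that there is a constant $\delta_n<1$ such that pointwise $\delta_n$-pinched Randers manifolds are diffeomorphic to spherical space forms. The proofs start from the formula of Inagaki, Javaloyes and Mar\c cal for the flag curvature under an arbitrary wind, and they need no estimate of the injectivity radius.
\end{abstract}

\maketitle

%--------------------------------------------------------------------
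\section{Introduction}
%--------------------------------------------------------------------

The sphere theorem of Berger and Klingenberg \cite{ber60,kli61} states that a closed simply connected Riemannian manifold with curvature in $(\frac14,1]$ is homeomorphic to a sphere. Later work strengthened it in two ways. It is enough to compare curvatures at one and the same point, and the conclusion holds up to diffeomorphism. Ruh \cite{ruh82} obtained both improvements for a pinching constant close to $1$. For the constant $1/4$, the pointwise topological theorem is due to Micallef and Moore \cite{mic88}, and the differentiable one to H.~Chen \cite{che91} in dimension four and to Brendle and Schoen \cite{bre09,bre08} in general.

For Finsler metrics the picture is far less complete. The classical proof extends to reversible metrics \cite{daz68}, and there is a version for metrics that are nearly Riemannian \cite{ker71}. The general result is Rademacher's \cite{rad04}: a closed simply connected Finsler manifold of dimension $n\geq3$ is a homotopy sphere if its flag curvature satisfies
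\begin{equation}
\label{Rademacher}
\Big(\frac{\Lambda}{1+\Lambda}\Big)^2<K\leq1 ,
\end{equation}
where $\Lambda=\max F(-v)/F(v)$ is the reversibility. The factor $\Lambda$ appears because the proof runs backwards along geodesics in order to bound the injectivity radius. One would like to know whether this factor is necessary, whether pointwise pinching suffices, and whether the manifold is a standard sphere.

Randers metrics are the basic test for these questions. They measure the travel time on a Riemannian manifold $(M,h)$ under a wind $W$ with $|W|<1$ \cite{bao04}, and their reversibility is the maximum of $(1+|W|)/(1-|W|)$. The range \eqref{Rademacher} therefore shrinks to a point as the wind becomes critical. On the other hand, a Killing wind does not alter the values of the curvature, however strong it is; this gives the examples of Katok and Ziller \cite{kat73,zil83}. Recently, Inagaki, Javaloyes and Mar\c cal \cite{ina26} used the null flag curvature of Finsler spacetimes to compute the flag curvature for an arbitrary wind. Here we use their formula to answer the three questions for Randers metrics, completely in dimension four and up to the value of the constant in higher dimensions.

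Our main result (Theorem~\ref{main}) says that \emph{a closed Randers four-manifold with pointwise $1/4$-pinched flag curvature is diffeomorphic to $S^4$ or $\RP^4$, unless it is a Katok--Ziller metric on $\CP^2$}. In particular, the sphere theorem holds with the Riemannian constant $1/4$ for every value of the reversibility (Corollary~\ref{strict}), and the constant cannot be lowered. Our second result (Theorem~\ref{alldim}) extends Ruh's theorem: \emph{for each $n\geq3$ there is $\delta_n<1$ such that every closed, pointwise $\delta_n$-pinched Randers $n$-manifold is diffeomorphic to a spherical space form}. Neither statement restricts the wind, its derivatives or the $S$-curvature. We do not obtain the constant $1/4$ for $n\geq5$, our $\delta_n$ is not explicit, and we do not treat Finsler metrics that are not of Randers type.

The difficulty is that pinching of the flag curvature gives no direct pointwise control of the curvature of $h$. The two differ by terms with two derivatives of $W$, and one combination of those derivatives cannot be recovered from the flag curvatures at a point. In dimension four we average the pinching inequalities over the complex and the totally real flags of a complex structure, with weights that are tilted along the wind. Most of the uncontrolled term then becomes the divergence of the shear of $W$. After an integration by parts, it is absorbed by the gradient term of the conformal Laplacian, and here the only input is $|W|<1$. It follows that $h$ is conformal to a metric of positive isotropic curvature unless $W$ is Killing. The use of a conformal Laplacian modified by the Weyl curvature comes from Gursky \cite{gur00} and from B.-L.~Chen and Zhu \cite{che14}. In higher dimensions we observe instead that the part of the flag curvature that is odd in the direction of steering is an overdetermined elliptic operator applied to $\Lie_Wh$. This yields integral bounds for the curvature of $h$, which the Ricci flow turns into pointwise ones, in the spirit of \cite{yan92,pet99}.

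The plan of the paper is the following. Section~\ref{preliminaries} fixes the notation and states the results that we quote. In Section~\ref{parts} we split the flag curvature into an even and an odd part. Section~\ref{four} is devoted to dimension four (Theorem~\ref{main}) and Section~\ref{general} to arbitrary dimension (Theorem~\ref{alldim}). Appendix~\ref{estimates} contains the local analytic estimates needed in Section~\ref{general}.

%--------------------------------------------------------------------
\section{Preliminaries}
\label{preliminaries}
%--------------------------------------------------------------------

All manifolds are smooth and connected, of dimension $n\geq3$.

\subsection{Zermelo data and flag curvature}

Let $h=\langle\cdot,\cdot\rangle$ be a Riemannian metric on $M$, with Levi-Civita connection $\nabla$ and sectional curvature $K^h$, and let $W$ be a vector field with $|W|<1$. The Randers metric with \emph{Zermelo data} $(h,W)$ is the Finsler metric $F$ whose unit vectors are the sums $u+W$ with $|u|=1$. Every Randers metric has this form \cite{bao04}. For an $h$-orthonormal pair $(u,w)$, we put
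\begin{equation*}
\K(u,w)=K^F_{u+W}(w) ,
\end{equation*}
the flag curvature of the plane spanned by $u+W$ and $w$, with flagpole $u+W$. Since $\langle u+W,u\rangle>0$, the flagpole is transverse to $u^\perp$, so all flags are obtained in this way.

We identify symmetric bilinear forms with self-adjoint operators and write $b_{uw}=b(u,w)$. We also set $(b\wedge b)(u,w)=b_{uu}b_{ww}-b_{uw}^2$ and $|b|^2=\tr(b^2)$. Let
\begin{equation*}
k=\tfrac12\Lie_Wh=\kappa h+s , \qquad \tr s=0 .
\end{equation*}
The tensor $s$ is the \emph{shear} of the wind. As $k$ is the symmetric part of $\nabla W$, we have
\begin{equation}
\label{divergences}
\dv W=n\kappa , \qquad \dv(sW)=(\dv s)(W)+|s|^2 .
\end{equation}

\begin{theorem}[{\cite[Theorem~10.4 and Remark~10.5]{ina26}}]
\label{formula}
One has $\K=\Ev+\Od$, where
\begin{subequations}
\begin{equation}
\label{Even}
\begin{aligned}
\Ev(u,w)={}&K^h(u,w)+(k\wedge k)(u,w)+\tfrac34k_{uu}^2-2|ku|^2+|kw|^2\\
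&+\tfrac12(\Lie_Wk)_{uu}-(\Lie_Wk)_{ww} ,
\end{aligned}
\end{equation}
\begin{equation}
\label{Odd}
\Od(u,w)=2(\nabla_wk)_{uw}-2(\nabla_uk)_{ww}+\tfrac12(\nabla_uk)_{uu} .
\end{equation}
\end{subequations}
\end{theorem}

The formula in \cite{ina26} is written in terms of $\Omega=2k$. To put it in the above form, use $(\Lie_Wk)_{zz}=(\nabla_Wk)_{zz}+2k(z,\nabla_zW)$. Note that $\Ev$ is even in $u$, that $\Od$ is odd in $u$, and that $\K=K^h$ when $W$ is Killing.

\begin{definition}
Let $0<\delta\leq1$ and denote by $\lambda(x)$ the largest flag curvature at $x\in M$. We say that $F$ is \emph{pointwise $\delta$-pinched} if, for every $x$, we have $\lambda(x)>0$ and all the flag curvatures at $x$ are at least $\delta\lambda(x)$. If they are always greater than $\delta\lambda(x)$, the pinching is \emph{strict}.
\end{definition}

The function $\lambda$ is continuous. If $M$ is closed and $F$ is pointwise $\delta$-pinched, then $\pi_1(M)$ is finite by the Bonnet--Myers theorem \cite[\S~7.7]{bao00}.

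\subsection{Curvature in dimension four}

Let $n=4$. We regard an algebraic curvature tensor $R$ as a self-adjoint operator on $\Lambda^2$, normalized to be the identity for the unit sphere. An orientation of the tangent space gives a splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$, which is preserved by the Weyl operator $\Wy$. The diagonal blocks of $R$ are $\frac{\scal}{12}+\Wy|_{\Lambda^\pm}$, and each has trace $\frac{\scal}{4}$. The unit vectors of $\Lambda^+$ and $\Lambda^-$ are the normalized K\"ahler forms $\omega_J$ of the orthogonal complex structures $J$ on the tangent space.

For a metric $h$, consider the continuous function
\begin{equation}
\label{mu}
\mu_h=\scal-6\max_J\langle\Wy\omega_J,\omega_J\rangle ,
\end{equation}
where $J$ ranges over both orientations. The metric has positive isotropic curvature exactly when $\mu_h>0$; see \cite{mic88,mic93}. The transformation laws of the scalar and Weyl curvatures give, for any smooth $\psi>0$,
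\begin{equation}
\label{conformal}
\mu_{\psi^2h}=\psi^{-3}(-6\Delta\psi+\mu_h\psi) .
\end{equation}

\subsection{Riemannian sphere theorems}

We will use two classification results.

\begin{theorem}[Hamilton \cite{ham97}; Chen, Tang and Zhu \cite{che12}]
\label{PIC}
A closed four-manifold with positive isotropic curvature is diffeomorphic to a connected sum of copies of $S^4$, $\RP^4$ and compact quotients of $S^3\times\R$. In particular, if its fundamental group is finite, it is diffeomorphic to $S^4$ or $\RP^4$.
\end{theorem}

\begin{theorem}[Brendle and Schoen \cite{bre09,bre08}; Hamilton \cite{ham82} for $n=3$]
\label{BS}
A closed Riemannian manifold that is pointwise $1/4$-pinched is locally symmetric or diffeomorphic to a spherical space form. If the pinching is strict, the second alternative holds.
\end{theorem}

%--------------------------------------------------------------------
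\section{Even and odd parts of the flag curvature}
\label{parts}
%--------------------------------------------------------------------

We first separate the contributions of $\kappa$ and $s$ to the even part. The products $\kappa s$ enter with the same coefficients, up to a factor, as $\Lie_Wk$, so both can be collected into one tensor.

\begin{lemma}
\label{evenlemma}
There is a traceless symmetric tensor $A$ such that
\begin{equation}
\label{Even2}
\begin{aligned}
\Ev(u,w)={}&K^h(u,w)-\tfrac12W(\kappa)-\tfrac14\kappa^2+A_{uu}-2A_{ww}\\
&+(s\wedge s)(u,w)+\tfrac34s_{uu}^2-2|su|^2+|sw|^2-\tfrac1n|s|^2 .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Substituting $k=\kappa h+s$, the four terms of \eqref{Even} that are quadratic in $k$ add up to
\begin{equation*}
\tfrac34\kappa^2-\tfrac32\kappa(s_{uu}-2s_{ww})+(s\wedge s)(u,w)+\tfrac34s_{uu}^2-2|su|^2+|sw|^2 .
\end{equation*}
Write $\frac12\Lie_Wk-\frac32\kappa s=ah+A$ with $\tr A=0$. The second term above and the last line of \eqref{Even} then add up to $-a+A_{uu}-2A_{ww}$. Since $\tr(\Lie_Wk)=W(\tr k)+2|k|^2$, we have
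\begin{equation*}
a=\tfrac12W(\kappa)+\kappa^2+\tfrac1n|s|^2 ,
\end{equation*}
and \eqref{Even2} follows.
\end{proof}

An odd polynomial of degree at most three, restricted to the unit sphere, is the sum of a linear form and a spherical harmonic of degree three. We call the first summand its \emph{linear part}.

\begin{lemma}
\label{oddlemma}
Let $\bar\Od(u)$ be the mean of $\Od(u,w)$ over the unit vectors $w\perp u$. Then $\bar\Od$ is an odd polynomial of degree at most three, with linear part
\begin{equation}
\label{ell}
\ell=\Big(\frac{2}{n-1}+\frac{1}{n+2}\Big)\dv s-\frac32\,\d\kappa .
\end{equation}
\end{lemma}
\begin{proof}
The expression $(\nabla_wk)_{uw}-(\nabla_uk)_{ww}$ is quadratic in $w$ and vanishes for $w=u$. Its trace over $u^\perp$ therefore equals its full trace, so
\begin{equation*}
\bar\Od(u)=\tfrac{2}{n-1}(\dv k-\d\tr k)(u)+\tfrac12(\nabla_uk)_{uu} .
\end{equation*}
The linear part of $(\nabla_uk)_{uu}$ is $\frac{1}{n+2}(\d\tr k+2\dv k)$. To conclude, insert $\dv k=\dv s+\d\kappa$ and $\tr k=n\kappa$.
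\end{proof}

Thus $\Od$ determines one combination of $\dv s$ and $\d\kappa$, whereas the term $W(\kappa)$ in \eqref{Even2} involves $\d\kappa$ alone. The next lemma will allow us to control the whole of $\nabla k$ in integral norms.

\begin{lemma}
\label{elliptic}
The first order operator $k\mapsto\Od$ defined by \eqref{Odd} on symmetric tensors has injective symbol.
\end{lemma}
\begin{proof}
Let $\xi$ be a unit vector and assume that, for all orthonormal $u,w$,
\begin{equation*}
2\langle\xi,w\rangle k_{uw}-2\langle\xi,u\rangle k_{ww}+\tfrac12\langle\xi,u\rangle k_{uu}=0 .
\end{equation*}
The choice $w=\xi$ gives $k_{u\xi}=0$ for $u\perp\xi$. The choice $u=\xi$ shows that $k$ is a multiple $b$ of the identity on $\xi^\perp$ and that $k_{\xi\xi}=4b$. As $n\geq3$, we can also take $u$ with $\langle\xi,u\rangle=\frac12$ and $w$ orthogonal to both $u$ and $\xi$. This gives $-b+\frac14\cdot\frac74b=0$, so $k=0$.
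\end{proof}

%--------------------------------------------------------------------
\section{Quarter-pinched Randers metrics in dimension four}
\label{four}
%--------------------------------------------------------------------

In this section $n=4$. Fix a point of $M$ and an orthogonal complex structure $J$ on its tangent space. For a function $f$ on orthonormal pairs, let
\begin{equation*}
f_c(u)=f(u,Ju) ,
\end{equation*}
and let $f_r(u)$ be the mean of $f(u,w)$ over the circle of unit vectors $w$ orthogonal to $u$ and $Ju$. Denoting by $\d u$ the uniform probability measure on the unit sphere $S^3$, we define
\begin{equation*}
I_J(f)=\int_{S^3}(4f_r-f_c)\,\d u .
\end{equation*}
Both averages are invariant under the unitary group of $J$. Hence $u$ and $w$ are uniformly distributed in each of them, and $I_J(f)$ is three times the mean of $f$ whenever $f$ depends only on $u$ or only on $w$.

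\begin{lemma}
\label{IJ}
One has $\mu_h=4\min_JI_J(K^h)$, and $I_J(s\wedge s)\leq0$ for every $J$.
\end{lemma}
\begin{proof}
Let $R$ be any algebraic curvature tensor, with sectional curvature $K^R$, and orient the tangent space by $J$. Write $u\wedge w=(\sigma_++\sigma_-)/\sqrt2$ with unit vectors $\sigma_\pm\in\Lambda^\pm$. For fixed $u$, the map $w\mapsto\sigma_+$ is a linear isometry from $u^\perp$ to $\Lambda^+$ that sends $Ju$ to $\omega_J$. The special unitary group of $J$ fixes $\Lambda^+$ pointwise and is transitive on the unit sphere of $\Lambda^-$. So, in both averages, $\sigma_-$ is uniformly distributed and independent of $\sigma_+$. With $q=\langle R\omega_J,\omega_J\rangle$, we get
\begin{equation*}
\int K^R_c\,\d u=\frac q2+\frac{\scal}{24} , \qquad
\int K^R_r\,\d u=\frac14\Big(\frac{\scal}{4}-q\Big)+\frac{\scal}{24} .
\end{equation*}
Therefore
\begin{equation}
\label{IJR}
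I_J(K^R)=\tfrac38\scal-\tfrac32q=\tfrac14\big(\scal-6\langle\Wy\omega_J,\omega_J\rangle\big) ,
\end{equation}
which proves the first assertion.

The function $s\wedge s$ is the sectional curvature of $R=\Lambda^2s$. For this tensor, $\scal=-|s|^2$ and $q=\frac14\langle s,J^{-1}sJ\rangle\geq-\frac14|s|^2$. The second assertion now follows from \eqref{IJR}.
\end{proof}

To bring the odd part into play, we need a bounded weight that detects linear parts and ignores cubic harmonics. A linear weight would give the constant $\frac14$ in the next lemma, which is too small for the argument below.

\begin{lemma}
\label{weight}
For every vector $W\in\R^4$ with $|W|\leq1$ there is an odd function $\chi:S^3\to[-1,1]$ such that
\begin{equation*}
\int_{S^3}\chi P\,\d u=\tfrac{5}{16}\,\ell_P(W)
\end{equation*}
for every odd polynomial $P$ of degree at most three, where $\ell_P$ is the linear part of $P$.
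\end{lemma}
\begin{proof}
Write $W=|W|e$ with $|e|=1$, and put $\langle u,e\rangle=\cos\theta$. Let $\theta_0\in(0,\frac\pi2)$ be given by $\sin^2\theta_0=\frac56$. Let $\chi_0$ be equal to $1$ for $\theta<\theta_0$, to $-1$ for $\theta>\pi-\theta_0$, and to $0$ elsewhere. The angle $\theta$ has density $\frac2\pi\sin^2\theta$, and the zonal harmonic of degree three is $\sin4\theta/\sin\theta$. Since
\begin{equation*}
\int_0^{\theta_0}\sin\theta\sin4\theta\,\d\theta=\tfrac43\sin^3\theta_0-\tfrac85\sin^5\theta_0=0 ,
\end{equation*}
the zonal function $\chi_0$ is orthogonal to all harmonics of degree three. Hence $\int\chi_0P\,\d u=c\,\ell_P(e)$, where
\begin{equation*}
c=\frac4\pi\int_0^{\theta_0}\cos\theta\sin^2\theta\,\d\theta=\frac{4}{3\pi}\Big(\frac56\Big)^{3/2}=0.3228\ldots>\frac{5}{16} .
\end{equation*}
The function $\chi=\frac{5|W|}{16c}\chi_0$ has the required properties.
\end{proof}

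\begin{proposition}
\label{pointwise}
If $F$ is pointwise $1/4$-pinched, then
\begin{equation}
\label{PointwiseEq}
\mu_h\geq\tfrac{21}{4}|s|^2+3\kappa^2+\tfrac{25}{8}(\dv s)(W)+\tfrac38W(\kappa) .
\end{equation}
\end{proposition}
\begin{proof}
Fix a point and a complex structure $J$, and apply $I_J$ to \eqref{Even2}. The terms in $A$ contribute nothing, because $A$ is traceless. The means of $|su|^2$ and $s_{uu}^2$ over $S^3$ are $\frac14|s|^2$ and $\frac1{12}|s|^2$. Thus the last four terms of \eqref{Even2} contribute
\begin{equation*}
3\big(\tfrac1{16}-\tfrac12+\tfrac14-\tfrac14\big)|s|^2=-\tfrac{21}{16}|s|^2 .
\end{equation*}
Using $I_J(s\wedge s)\leq0$, we obtain
\begin{equation}
\label{step1}
4I_J(K^h)\geq4I_J(\Ev)+\tfrac{21}{4}|s|^2+3\kappa^2+6W(\kappa) .
\end{equation}

By the pinching hypothesis, the functions $4\K_r-\lambda$ and $\lambda-\K_c$ are nonnegative on $S^3$. Take $\chi$ as in Lemma~\ref{weight}. Since $\chi$ and $\Od$ are odd in $u$ and $\Ev$ is even,
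\begin{align*}
0&\leq\int_{S^3}\Big((1-\tfrac12\chi)(4\K_r-\lambda)+(1+\chi)(\lambda-\K_c)\Big)\d u\\
&=I_J(\Ev)-\int_{S^3}\chi\,(2\Od_r+\Od_c)\,\d u .
\end{align*}
For fixed $u$, the function $\Od(u,\cdot)$ is the restriction of a quadratic form to the unit sphere of $u^\perp$. Hence $2\Od_r+\Od_c=3\bar\Od$. Lemmas~\ref{oddlemma} and~\ref{weight} now give
\begin{equation}
\label{step2}
4I_J(\Ev)\geq\tfrac{15}{4}\ell(W)=\tfrac{25}{8}(\dv s)(W)-\tfrac{45}{8}W(\kappa) ,
\end{equation}
because $\ell=\frac56\dv s-\frac32\d\kappa$ for $n=4$. Inserting \eqref{step2} in \eqref{step1} and minimizing over $J$, we get \eqref{PointwiseEq} by Lemma~\ref{IJ}.
\end{proof}

\begin{proposition}
\label{integral}
If $M$ is closed and $F$ is pointwise $1/4$-pinched, then every $\psi\in H^1(M)$ satisfies
\begin{equation}
\label{IntegralEq}
\int_M\big(6|\nabla\psi|^2+\mu_h\psi^2\big)\geq\int_M\Big(\tfrac12|\nabla\psi|^2+\big(\tfrac18|s|^2+\tfrac12\kappa^2\big)\psi^2\Big) ,
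\end{equation}
where the integrals refer to the volume measure of $h$.
\end{proposition}
\begin{proof}
By \eqref{divergences},
\begin{align*}
\int_M\psi^2(\dv s)(W)&=-\int_M\big(|s|^2\psi^2+2\psi\,s(W,\nabla\psi)\big) ,\\
\int_M\psi^2W(\kappa)&=-\int_M\big(4\kappa^2\psi^2+2\kappa\psi\,W(\psi)\big) .
\end{align*}
In view of \eqref{PointwiseEq} and $|W|<1$, the left-hand side of \eqref{IntegralEq} is at least
\begin{equation*}
\int_M\Big(6|\nabla\psi|^2+\tfrac{17}{8}|s|^2\psi^2+\tfrac32\kappa^2\psi^2-\tfrac{25}{4}|s||\psi||\nabla\psi|-\tfrac34|\kappa\psi||\nabla\psi|\Big) .
\end{equation*}
Apply the inequalities $\frac{25}{4}ab\leq2a^2+\frac{625}{128}b^2$ and $\frac34ab\leq a^2+\frac{9}{64}b^2$ to the last two terms, with $b=|\nabla\psi|$. The result follows because $\frac{625}{128}+\frac9{64}<\frac{11}{2}$.
\end{proof}

\begin{theorem}
\label{main}
Let $F$ be a pointwise $1/4$-pinched Randers metric on a closed four-manifold $M$, with Zermelo data $(h,W)$. Then one of the following holds:
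\begin{enumerate}[label=(\roman*)]
\item $M$ is diffeomorphic to $S^4$ or $\RP^4$;
\item $(M,h)$ is homothetic to $\CP^2$ with the Fubini--Study metric, and $W$ is a Killing field.
\end{enumerate}
Conversely, all the Randers metrics in \textup{(ii)} are $1/4$-pinched, and none of them strictly.
\end{theorem}
\begin{proof}
Let $\nu$ be the first eigenvalue of $-6\Delta+\mu_h$. By Proposition~\ref{integral}, $\nu\geq0$.

Suppose that $\nu>0$. Choose a smooth function $\mu'$ with $\mu_h-\nu<\mu'<\mu_h$. The first eigenvalue of $-6\Delta+\mu'$ is positive, and it has a smooth eigenfunction $\psi>0$. Then $-6\Delta\psi+\mu_h\psi>0$, so $\psi^2h$ has positive isotropic curvature by \eqref{conformal}. As $\pi_1(M)$ is finite, Theorem~\ref{PIC} gives (i).

Suppose that $\nu=0$. Inserting a positive first eigenfunction in \eqref{IntegralEq}, we find that $s$ and $\kappa$ vanish identically. So $W$ is Killing and $\K=K^h$. In particular, $h$ is pointwise $1/4$-pinched. By Theorem~\ref{BS}, either (i) holds or $h$ is locally symmetric with positive curvature. In the latter case, the universal cover is homothetic to the round $S^4$, which gives (i) again, or to $\CP^2$. Every diffeomorphism of $\CP^2$ has a fixed point, so $\CP^2$ covers only itself and (ii) holds.

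The converse follows from the identity $\K=K^h$ for Killing winds.
\end{proof}

\begin{corollary}
\label{strict}
A closed four-manifold with a strictly pointwise $1/4$-pinched Randers metric is diffeomorphic to $S^4$ or $\RP^4$. This applies, in particular, when the flag curvature takes values in $(\frac14,1]$.
\end{corollary}

\begin{remark}
Dimension four is used in two essential ways. The average $I_J$ involves the whole tangent space, so the tensor $A$ drops out of \eqref{step1}. Moreover, positivity of the isotropic curvature is the positivity of a single function that transforms as in \eqref{conformal}. Both facts fail for $n\geq5$.
\end{remark}

%--------------------------------------------------------------------
\section{Pointwise pinched Randers metrics in arbitrary dimension}
\label{general}
%--------------------------------------------------------------------

From now on, $C$ and $c$ stand for positive constants that depend only on $n$ and may change from line to line. For a Riemannian metric, let $\rho=\frac{\scal}{n(n-1)}$, and let $Z$ be the difference between its curvature tensor $\Rm$ and the tensor of constant curvature $\rho$. We write $|\Od|$ for the maximum of $|\Od(u,w)|$ at a point.

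\begin{lemma}
\label{algebra}
If $F$ is pointwise $(1-\varepsilon)$-pinched, then
\begin{equation}
\label{AlgebraEq}
|\Od|+|\ell|+|s|^2+|Z|+\big|\rho-\lambda-\tfrac12W(\kappa)-\tfrac14\kappa^2\big|\leq C\varepsilon\lambda .
\end{equation}
\end{lemma}
\begin{proof}
Comparing $\K(u,w)$ with $\K(-u,w)$ gives $|\Od|\leq\varepsilon\lambda$ and $|\Ev-\lambda|\leq\varepsilon\lambda$. The first inequality bounds $\ell$.

Take the mean of \eqref{Even2} over the unit vectors $w\perp u$. The result is $\frac34s_{uu}^2$ plus a polynomial of degree at most two in $u$. Hence the component $\Pi(s)$ of $s_{uu}^2$ in the harmonics of degree four has norm at most $C\varepsilon\lambda$. If $\Pi(s)=0$, then the irreducible real polynomial $|u|^2$ divides $s(u,u)^2$, hence it divides $s(u,u)$, and so $s=0$ because $s$ is traceless. By homogeneity, $|\Pi(s)|\geq c|s|^2$ for all traceless $s$. Thus $|s|^2\leq C\varepsilon\lambda$.

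The second line of \eqref{Even2} is now bounded by $C\varepsilon\lambda$. Up to such an error, $\Ev(u,w)-\Ev(w,u)$ equals $3(A_{uu}-A_{ww})$, so $|A|\leq C\varepsilon\lambda$. Going back to \eqref{Even2}, every sectional curvature of $h$ differs from $\lambda+\frac12W(\kappa)+\frac14\kappa^2$ by at most $C\varepsilon\lambda$. This gives the two remaining bounds.
\end{proof}

The lemma does not say that $h$ is pinched, or even positively curved, since $W(\kappa)$ has no pointwise bound. We will show that $h$ becomes pinched along the Ricci flow.

\begin{theorem}
\label{alldim}
For every $n\geq3$ there exists $\delta_n<1$ such that every closed $n$-manifold with a pointwise $\delta_n$-pinched Randers metric is diffeomorphic to a spherical space form.
\end{theorem}
\begin{proof}
Let $F$ be pointwise $(1-\varepsilon)$-pinched, with Zermelo data $(h,W)$. We assume that $\varepsilon$ is small, and write $o(1)$ for any quantity bounded by a function of $n$ and $\varepsilon$ that tends to zero with $\varepsilon$.

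Let $h(t)$, $t\in[0,T)$, be the maximal Ricci flow with $h(0)=h$. The function
\begin{equation*}
\tau\mapsto\tau^{3/4}\max_{0\leq t\leq\tau}\Big(t^{1/4}\max_M|\Rm(t)|\Big)
\end{equation*}
is continuous, vanishes at $0$ and is invariant under parabolic rescaling. It is unbounded. Indeed, if $T<\infty$ the curvature blows up, and if $T=\infty$ it is enough to note that $h$ is not flat, as $\pi_1(M)$ is finite. So the function takes the value $1$. Multiplying $F$ by a constant $a$ replaces $(h,W)$ by $(a^2h,W/a)$ and preserves the pinching. We may therefore assume that $T>1$ and
\begin{equation}
\label{normal}
|\Rm(t)|\leq t^{-1/4} \ \text{ for } 0<t\leq1 ,
\end{equation}
with equality at some $(x_*,t_*)\in M\times(0,1]$.

Appendix~\ref{estimates} applies under \eqref{normal}. It provides a norm $\|\cdot\|$, the supremum of the $L^{4n}$-norms on balls of a fixed radius in the tangent spaces, and local weighted means $m_x$. In the next two claims, all quantities refer to time $0$.

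\begin{claim}
\label{ClaimA}
One has $\|\lambda\|\leq C$ and $\|\Rm\|\leq C$. Moreover, $\|Z\|$, $\|\ell\|$ and $\big\||s|^2\big\|$ are $o(1)$.
\end{claim}

By \eqref{AlgebraEq} and $|W|<1$, we have $(1-C\varepsilon)\lambda\leq|\rho|+\frac12|\d\kappa|$. On the other hand, \eqref{AlgebraEq} and parts (a) and (b) of Lemma~\ref{local} give
\begin{equation*}
\|\d\kappa\|+\|\rho\|\leq C(1+\|\Od\|+\|Z\|)\leq C+C\varepsilon\|\lambda\| .
\end{equation*}
The norm $\|\lambda\|$ is finite because $M$ is compact. So $\|\lambda\|\leq C$ for small $\varepsilon$, and then $\|\rho\|\leq C$. The other assertions follow from \eqref{AlgebraEq}.

\begin{claim}
\label{ClaimB}
The negative part $\rho_-=\max(-\rho,0)$ satisfies $\|\rho_-\|=o(1)$.
\end{claim}

By \eqref{ell} and \eqref{divergences}, the function $W(\kappa)$ is a linear combination of $\ell(W)$, $|s|^2$ and $\dv(sW)$, with coefficients that depend only on $n$. The means of the first two are $o(1)$ by Claim~\ref{ClaimA}. So is the mean of the third, after moving the divergence onto the weight. Thus $m_x(W(\kappa))=o(1)$ for all $x$. Since $\rho\geq\frac12W(\kappa)-C\varepsilon\lambda$ by \eqref{AlgebraEq}, we get $m_x(\rho)\geq-o(1)$. Claim~\ref{ClaimB} now follows from Lemma~\ref{local}(b) and $\|Z\|=o(1)$.

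\begin{claim}
\label{ClaimC}
One has $t_*\geq c$. At time $t_*$, uniformly on $M$,
\begin{equation*}
|Z|=o(1) , \qquad \rho\geq-o(1) , \qquad |\d\rho|=o(1) .
\end{equation*}
\end{claim}

In Uhlenbeck's moving frame, the curvature evolves by $(\partial_t-\Delta)\Rm=Q(\Rm)$, where $Q$ is quadratic and sends tensors of constant curvature to tensors of constant curvature. Hence $|(\partial_t-\Delta)Z|\leq C|\Rm||Z|$. Also, $(\partial_t-\Delta)\rho\geq0$. By \eqref{normal}, each of the functions $f=|\Rm|$, $|Z|$, $\rho_-$ is a weak solution of
\begin{equation}
\label{sub}
(\partial_t-\Delta)f\leq Ct^{-1/4}f .
\end{equation}
Lemma~\ref{local}(c), applied to $|\Rm|$, gives $t_*^{-1/4}\leq Ct_*^{-1/8}$, that is, $t_*\geq c$. Applied to $|Z|$ and $\rho_-$, it gives the first two estimates, by Claims~\ref{ClaimA} and~\ref{ClaimB}. At time $t_*$ we have $|\nabla^2Z|\leq C$ by \eqref{Shi}, so $|\nabla Z|=o(1)$ by interpolation along geodesics. As $n\geq3$, the contracted Bianchi identity yields $|\d\rho|\leq C|\nabla Z|$. This proves Claim~\ref{ClaimC}.

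\smallskip
We finish the proof with the metric $h(t_*)$. At $x_*$ we have $|\Rm|=t_*^{-1/4}\geq1$, so Claim~\ref{ClaimC} forces $\rho_*:=\rho(x_*)\geq c$. The ball of radius $2\pi/\sqrt{\rho_*}$ about $x_*$ then has bounded radius, and all the sectional curvatures on it are $\rho_*+o(1)$. By the second variation formula, no minimizing geodesic from $x_*$ has length $2\pi/\sqrt{\rho_*}$. So this ball is all of $M$. For small $\varepsilon$, the metric $h(t_*)$ is therefore strictly $1/4$-pinched, and Theorem~\ref{BS} applies.
\end{proof}

\appendix
%--------------------------------------------------------------------
\section{Local estimates along the Ricci flow}
\label{estimates}
%--------------------------------------------------------------------

Let $h(t)$, $t\in[0,1]$, be a smooth Ricci flow on a closed $n$-manifold satisfying \eqref{normal}. We have no lower bound for the injectivity radius, so we work in the tangent spaces, as with the weak norms of \cite{pet99}.

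Shi's estimates \cite{shi89}, applied on $[t/2,t]$, give
\begin{equation}
\label{Shi}
|\nabla^j\Rm(t)|\leq C_j\,t^{-1/4-j/2} .
\end{equation}
The functions $t^{-1/4}$ and $t^{-3/4}$ are integrable at $0$. Hence the metrics $h(t)$ are uniformly equivalent, and their Levi-Civita connections differ by uniformly bounded tensors. Choose $r=r(n)>0$ so small that, for every $x\in M$, the exponential map of $h(1)$ pulls $h(1)$ back to a metric on the ball $B_{4r}\subset T_xM$ that is close to the Euclidean one. In linear coordinates on $B_{4r}$, the pullbacks of all the $h(t)$ are uniformly equivalent to the Euclidean metric and have uniformly bounded first derivatives.

We pull tensors back by these exponential maps without changing notation. Put $p=4n$ and
\begin{equation*}
\|f\|=\sup_{x\in M}\|f\|_{L^p(B_r\subset T_xM)} .
\end{equation*}
The ball $B_{2r}\subset T_xM$ is covered by a bounded number of geodesic balls of radius $r$ of the pulled back metric. Each of them is the image of a ball $B_r\subset T_yM$ under a local isometry that commutes with the maps to $M$. Therefore
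\begin{equation}
\label{cover}
\|f\|_{L^p(B_{2r})}\leq C\|f\| .
\end{equation}
Fix a nonzero smooth radial function $\beta\geq0$ with compact support in $B_r$. We denote by $m_x(f)$ the mean of $f$ on $B_r\subset T_xM$ with respect to the measure $\beta\,\d\mathrm{vol}_{h(0)}$.

\begin{lemma}
\label{local}
Let $h=h(0)$, and let $W$ be a vector field with $|W|\leq1$.
\begin{enumerate}[label=(\alph*)]
\item At time $0$, $\|k\|+\|\nabla k\|\leq C(1+\|\Od\|)$.
\item At time $0$ and for every $x$, one has $|m_x(\rho)|\leq C$ and
\begin{equation*}
\|\rho-m_x(\rho)\|_{L^p(B_r)}\leq C\|Z\| .
\end{equation*}
\item If $f\geq0$ is a Lipschitz function on $M\times[0,1]$ satisfying \eqref{sub} weakly, then $\max_Mf(t)\leq Ct^{-1/8}\|f(0)\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the frame obtained by orthonormalizing the coordinate fields, the operator $k\mapsto\Od$ has uniformly Lipschitz leading coefficients and uniformly bounded lower order ones. Its symbol is injective by Lemma~\ref{elliptic}. Freezing the coefficients and using the Calder\'on--Zygmund inequality, we get
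\begin{equation*}
\|k\|_{W^{1,p}(B_r)}\leq C\big(\|\Od\|_{L^p(B_{2r})}+\|k\|_{L^p(B_{2r})}\big) .
\end{equation*}
Since $k_{ij}=\frac12(\partial_iW_j+\partial_jW_i)-\Gamma_{ij}^lW_l$, the norm of $k$ in $W^{-1,p}(B_{2r})$ is at most $C$. By interpolation, for every $\eta>0$,
\begin{equation*}
\|k\|_{L^p(B_{2r})}\leq\eta\|k\|_{W^{1,p}(B_{2r})}+C_\eta .
\end{equation*}
Take the supremum over $x$ and use \eqref{cover}. For small $\eta=\eta(n)$, the term with the factor $\eta$ is absorbed by the left-hand side.

(b) In coordinates, $\rho\sqrt{\det h}$ is a sum of first derivatives of bounded functions and of a bounded function. An integration by parts against $\beta$ gives $|m_x(\rho)|\leq C$. By the contracted Bianchi identity, $\d\rho$ is a constant multiple of the divergence of the traceless Ricci tensor, which is a contraction of $Z$. Hence $\|\d\rho\|_{W^{-1,p}(B_r)}\leq C\|Z\|$. Ne\v cas' inequality \cite{nec66} states that the $L^p$-distance from a function on a ball to the constants is bounded by a multiple of the $W^{-1,p}$-norm of its gradient. The assertion follows, because $m_x$ is a uniformly bounded functional on $L^p(B_r)$ that fixes the constants.

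(c) Let $\phi$ be a fixed cutoff function, equal to $1$ on $B_r$ and supported in $B_{2r}$. We test \eqref{sub} with $\phi^2f^{p-1}$ and use \eqref{normal} to bound the variation of the volume. This gives
\begin{equation*}
\frac{\d}{\d t}\int\phi^2f^p\,\d\mathrm{vol}_{h(t)}\leq Ct^{-1/4}\int_{B_{2r}}f^p\,\d\mathrm{vol}_{h(t)} .
\end{equation*}
Integrating in time, taking the supremum over $x$ and using \eqref{cover}, we obtain
\begin{equation*}
\|f(t)\|^p\leq C\|f(0)\|^p+C\int_0^t\tau^{-1/4}\|f(\tau)\|^p\,\d\tau .
\end{equation*}
So $\|f(t)\|\leq C\|f(0)\|$ on $[0,1]$, by Gronwall's lemma. After multiplication by a factor $\exp(-Ct^{3/4})$, the function $f$ is a subsolution of the heat equation of $h(t)$. In our coordinates, this is a uniformly parabolic equation in divergence form with bounded drift. Moser's mean value inequality \cite{mos64}, on a parabolic cylinder of radius comparable to $\sqrt t$, gives
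\begin{equation*}
f(x,t)\leq Ct^{-n/(2p)}\sup_{\tau\leq t}\|f(\tau)\| ,
\end{equation*}
and $n/(2p)=1/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bao00} D.~Bao, S.-S.~Chern, and Z.~Shen. \emph{An introduction to Riemann--Finsler geometry}. Graduate Texts in Mathematics 200, Springer, 2000.

\bibitem{bao04} D.~Bao, C.~Robles, and Z.~Shen. Zermelo navigation on Riemannian manifolds. \emph{J. Differential Geom.}, 66:377--435, 2004.

\bibitem{ber60} M.~Berger. Les vari\'et\'es riemanniennes $(1/4)$-pinc\'ees. \emph{Ann. Scuola Norm. Sup. Pisa}, 14:161--170, 1960.

\bibitem{bre08} S.~Brendle and R.~Schoen. Classification of manifolds with weakly $1/4$-pinched curvatures. \emph{Acta Math.}, 200:1--13, 2008.

\bibitem{bre09} S.~Brendle and R.~Schoen. Manifolds with $1/4$-pinched curvature are space forms. \emph{J. Amer. Math. Soc.}, 22:287--307, 2009.

\bibitem{che12} B.-L.~Chen, S.-H.~Tang, and X.-P.~Zhu. Complete classification of compact four-manifolds with positive isotropic curvature. \emph{J. Differential Geom.}, 91:41--80, 2012.

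\bibitem{che14} B.-L.~Chen and X.-P.~Zhu. A conformally invariant classification theorem in four dimensions. \emph{Comm. Anal. Geom.}, 22:811--831, 2014.

\bibitem{che91} H.~Chen. Pointwise $1/4$-pinched $4$-manifolds. \emph{Ann. Global Anal. Geom.}, 9:161--176, 1991.

\bibitem{daz68} P.~Dazord. Vari\'et\'es finsl\'eriennes en forme de sph\`eres. \emph{C. R. Acad. Sci. Paris S\'er. A}, 267:353--355, 1968.

\bibitem{gur00} M.~J.~Gursky. Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere. \emph{Math. Ann.}, 318:417--431, 2000.

\bibitem{ham82} R.~S.~Hamilton. Three-manifolds with positive Ricci curvature. \emph{J. Differential Geom.}, 17:255--306, 1982.

\bibitem{ham97} R.~S.~Hamilton. Four-manifolds with positive isotropic curvature. \emph{Comm. Anal. Geom.}, 5:1--92, 1997.

\bibitem{ina26} M.~Inagaki, M.~\'A.~Javaloyes, and P.~Mar\c cal. Null flag curvature of anisotropically conformal pseudo-Finsler metrics. arXiv:2611.21002, 2026.

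\bibitem{kat73} A.~B.~Katok. Ergodic perturbations of degenerate integrable Hamiltonian systems. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 37:539--576, 1973.

\bibitem{ker71} J.~Kern. Das Pinchingproblem in fastriemannschen Finslerschen Mannigfaltigkeiten. \emph{Manuscripta Math.}, 4:341--350, 1971.

\bibitem{kli61} W.~Klingenberg. \"Uber Riemannsche Mannigfaltigkeiten mit positiver Kr\"ummung. \emph{Comment. Math. Helv.}, 35:47--54, 1961.

\bibitem{mic88} M.~J.~Micallef and J.~D.~Moore. Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes. \emph{Ann. of Math.}, 127:199--227, 1988.

\bibitem{mic93} M.~J.~Micallef and M.~Y.~Wang. Metrics with nonnegative isotropic curvature. \emph{Duke Math. J.}, 72:649--672, 1993.

\bibitem{mos64} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.}, 17:101--134, 1964.

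\bibitem{nec66} J.~Ne\v cas. Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives. In \emph{\'Equations aux d\'eriv\'ees partielles}, pages 102--128. Presses de l'Universit\'e de Montr\'eal, 1966.

\bibitem{pet99} P.~Petersen, G.~Wei, and R.~Ye. Controlled geometry via smoothing. \emph{Comment. Math. Helv.}, 74:345--363, 1999.

\bibitem{rad04} H.-B.~Rademacher. A sphere theorem for non-reversible Finsler metrics. \emph{Math. Ann.}, 328:373--387, 2004.

\bibitem{ruh82} E.~A.~Ruh. Riemannian manifolds with bounded curvature ratios. \emph{J. Differential Geom.}, 17:643--653, 1982.

\bibitem{shi89} W.-X.~Shi. Deforming the metric on complete Riemannian manifolds. \emph{J. Differential Geom.}, 30:223--301, 1989.

\bibitem{yan92} D.~Yang. Convergence of Riemannian manifolds with integral bounds on curvature.~I. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 25:77--105, 1992.

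\bibitem{zil83} W.~Ziller. Geometry of the Katok examples. \emph{Ergodic Theory Dynam. Systems}, 3:135--157, 1983.

\end{thebibliography}

\end{document}
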